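\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mM}{\mathscr{M}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mW}{\mathscr{W}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{ho}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\disc}{\mathbf{disc}}
\newcommand{\inj}{\mathbf{inj}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\cell}{\mathbf{cell}}
\newcommand{\eh}{\mathbf{eh}}
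\newcommand{\EE}{\overline{\mathcal{E}}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\title{Inner horns and the cartesian model category\\ of enriched precategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simpson showed that when $\mM$ is a tractable left proper cartesian model category, so is the category of $\mM$-precategories. We give a short proof under the same hypotheses. By labelling simplicial sets with objects of $\mM$, we reduce the two main difficulties, products and intervals, to two classical facts about simplicial sets due to Joyal.
\end{abstract}

\section*{Preface}

Segal's delooping machine \cite{Segal} suggests a way of enriching a category weakly over a model category $\mM$. In place of a composition law one gives an object $A(x_0,\ldots,x_n)$ of $\mM$ for each sequence of objects, and asks that the Segal maps
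\[
A(x_0,\ldots,x_n)\longrightarrow A(x_0,x_1)\times\cdots\times A(x_{n-1},x_n)
\]
be weak equivalences. Tamsamani \cite{Tamsamani} iterated this idea to define weak $n$-categories. Its homotopy theory was developed by Hirschowitz and Simpson \cite{HS}, Pellissier \cite{Pellissier} and Bergner \cite{Bergner}. Leaving out the Segal condition gives a cocomplete category $\PC(\mM)$ of \emph{precategories}, and the main theorem of Simpson's book \cite[Theorem 21.3.2]{Simpson} says:
\begin{quote}
\emph{If $\mM$ is a tractable left proper cartesian model category, then so is $\PC(\mM)$, with the Reedy cofibrations and the global weak equivalences.}
\end{quote}
The conclusion repeats the hypothesis, so the construction can be iterated. Our purpose is to give a short proof of this statement in its full generality. In particular $\mM$ need not be simplicial or a presheaf category, and its objects need not be cofibrant.

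The argument of \cite{Simpson} has three long stages. Model structures for each fixed set of objects are built by a theory of direct left Bousfield localization. Compatibility with products comes from a calculus of generators and relations, followed by an induction over subsets of a grid. Finally an interval object is constructed, following Pellissier; its contractibility is deduced from Segal's delooping theorem and transferred from simplicial sets to $\mM$. Lurie \cite{LurieGC} has a different route to model structures on $\PC(\mM)$, through strictly enriched categories and under stronger hypotheses on $\mM$.

None of these stages is needed here. The principle is to impose the Segal condition by inner horns, and to allow an arbitrary simplicial set $S$, labelled by an object $U$ of $\mM$, as a cell $h(S;U)$. There are three consequences.
\begin{enumerate}
\item A pushout-product of two labelled cells is a pushout of a single labelled cell (Proposition \ref{formula}). The product problem thus becomes Joyal's lemma on inner anodyne maps.
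\item A fibrant Segal category has an underlying quasicategory. By Joyal's theorem on isomorphisms, the ordinary category with two isomorphic objects already serves as an interval (Proposition \ref{interval}).
\item With products and an interval available from the start, the properties of the weak equivalences follow by formal arguments, without a preliminary localization. One functorial factorization (Proposition \ref{standard}) then gives accessibility, stability of trivial cofibrations under pushouts and products, and the fibrant objects.
\end{enumerate}

Several of the ideas have earlier sources. Joyal and Tierney \cite{JT} compared spines with inner horns and used the underlying quasicategory of a Segal space. Moser and Nuiten \cite{MN} lift isomorphisms in Segal spaces by way of that quasicategory, and Proposition \ref{interval} is the same idea with coefficients in $\mM$. Labelled inner horns were used by Oury \cite{Oury} and Gindi \cite{Gindi} to obtain cartesian model structures on certain presheaf categories. They also appear, in an $\infty$-categorical setting, in work of Chu and Haugseng \cite{CH,Haugseng}. Building a model structure out of anodyne maps and an interval is the method of Joyal and Cisinski \cite{Cisinski}; for related recognition principles see Stanculescu \cite{Stanculescu} and Guetta, Moser, Sarazola and Verdugo \cite{GMSV}. From Simpson we take the definitions, the generating cofibrations, and the device of attaching intervals to make an equivalence surjective on objects. What we add is Proposition \ref{formula} for an arbitrary $\mM$, and the resulting short path to the theorem. No result of \cite{Simpson} is used in the proof.

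Section \ref{sec-prelim} states the classical results we quote. Sections \ref{sec-precat}--\ref{sec-segal} introduce precategories and their cells, and Sections \ref{sec-products} and \ref{sec-intervals} treat products and intervals. Sections \ref{sec-we} and \ref{sec-pushout} study the weak equivalences, and the theorem is assembled in Section \ref{sec-model}.

\section{Categorical preliminaries}\label{sec-prelim}

We begin with notation, the hypotheses on $\mM$, and the results of Smith and Joyal on which we rely.

Pushouts are written $B\cup^A C$. For a set $I$ of maps in a locally presentable category, $\inj(I)$ is the class of maps with the right lifting property against $I$, and $\cof(I)$ is the class with the left lifting property against $\inj(I)$. The class $\cell(I)$ consists of the transfinite compositions of pushouts of elements of $I$. The small object argument factors any map as an element of $\cell(I)$ followed by an element of $\inj(I)$, and this factorization is an accessible functor \cite[Lemma 1.5]{Barwick}.

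A class of maps is \emph{saturated} if it is closed under pushout, transfinite composition and retracts. The \emph{pushout-product} of $f:A\to B$ and $g:C\to D$ is
\[
f\pp g:\ (A\times D)\cup^{A\times C}(B\times C)\longrightarrow B\times D .
\]
When products preserve colimits in each variable, the maps $f$ for which $f\pp g$ lies in a given saturated class form a saturated class.

A class satisfies \emph{2 out of 6} if it contains $f$, $g$ and $h$ whenever it contains $gf$ and $hg$. The maps inverted by a given functor satisfy 2 out of 3 and 2 out of 6, and are closed under retracts.

\subsection{Cartesian model categories}

A model category is \emph{tractable} if it is locally presentable and has generating sets of cofibrations and of trivial cofibrations with cofibrant domains. It is \emph{cartesian} if:
\begin{itemize}
\item[] (DCL) the product preserves colimits in each variable;
\item[] (AST) the terminal object $\ast$ is cofibrant;
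\item[] (PROD) the pushout-product of two cofibrations is a cofibration, which is trivial if one of the two is trivial.
\end{itemize}
Throughout, $\mM$ is a tractable left proper cartesian model category, with generating sets $I_\mM$ and $J_\mM$ as above.

\begin{lemma}\label{prodwe}
A product of two weak equivalences of $\mM$ is a weak equivalence. Hence $\mM\to\Ho(\mM)$ preserves finite products.
\end{lemma}
\begin{proof}
It suffices to consider $u\times Z$ for a weak equivalence $u:U\to V$ and an object $Z$. The product of a trivial fibration with any object is a trivial fibration. So by cofibrant replacement we may assume that $U$, $V$ and $Z$ are cofibrant. Then $-\times Z$ is a left Quillen functor, and Ken Brown's lemma applies.
\end{proof}

\subsection{The theorems of Smith and Joyal}

\begin{theorem}[Smith]\label{smith}
Let $I$ be a set and $\mW$ a class of maps in a locally presentable category $\mC$. Suppose that:
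\begin{enumerate}
\item[(i)] $\mW$ satisfies 2 out of 3 and is closed under retracts;
\item[(ii)] $\inj(I)\subset\mW$;
\item[(iii)] $\cof(I)\cap\mW$ is closed under pushout and transfinite composition;
\item[(iv)] for some set $I'$, the class $\mW$ is the inverse image of $\inj(I')$ under an accessible endofunctor of the arrow category $\Arr(\mC)$.
\end{enumerate}
Then $\mC$ has a cofibrantly generated model structure with cofibrations $\cof(I)$ and weak equivalences $\mW$. It is tractable if the domains of the maps in $I$ are cofibrant.
\end{theorem}

See \cite[Theorem 1.7]{Beke} and \cite[Proposition 1.7, Corollary 1.12]{Barwick}. The latter asks, in place of (iv), that $\mW$ be accessible and accessibly embedded in $\Arr(\mC)$. This follows from (iv) by \cite[4.7 and 2.50]{AR}, because $\inj(I')$ is a small-injectivity class in $\Arr(\mC)$.

Write $\partial_n$ for the inclusion $\partial\Delta^n\subset\Delta^n$ and $\lambda^n_k$ for the inclusion $\Lambda^n_k\subset\Delta^n$. The \emph{inner anodyne} maps of simplicial sets are the saturated class generated by the $\lambda^n_k$ with $0<k<n$. A \emph{quasicategory} is a simplicial set with the extension property for these maps. Let $E$ be the nerve of the groupoid with objects $0,1$ and exactly one arrow between any two objects.

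\begin{theorem}[Joyal]\label{joyal}
\leavevmode
\begin{enumerate}
\item[(a)] The pushout-product of an inner anodyne map with an inclusion of simplicial sets is inner anodyne \cite[Corollary 2.3.2.4]{HTT}.
\item[(b)] If an edge $x\to y$ of a quasicategory $Q$ is invertible in the homotopy category of $Q$, then it extends to a map $E\to Q$ \cite[Corollary 1.6]{Joyal}.
\end{enumerate}
\end{theorem}

Apart from these we use only textbook facts about model categories, Reedy diagrams, and locally presentable and enriched categories.

\section{Precategories}\label{sec-precat}

For a set $X$, let $\Delta_X$ be the category whose objects are the sequences $x=(x_0,\ldots,x_n)$ in $X$, with one arrow $x\theta\to x$ for each $\theta:[m]\to[n]$ in $\Delta$.

\begin{definition}
An \emph{$\mM$-precategory} $A$ consists of a set $\Ob(A)$ and a functor $A:\Delta^o_{\Ob(A)}\to\mM$ such that $A(x_0)=\ast$ for each object $x_0$. A map $f:A\to B$ is a function on objects together with a natural transformation $A\to f^*B$, where $(f^*B)(x)=B(fx)$. These form the category $\PC(\mM)$.
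\end{definition}

A map which is bijective on objects is regarded as a map of diagrams on a single category $\Delta_X^o$. It is a \emph{levelwise equivalence} if in addition each $A(x)\to B(fx)$ is a weak equivalence. A precategory is \emph{Segal} if its Segal maps are weak equivalences. By Lemma \ref{prodwe} this condition is invariant under levelwise equivalence.

\subsection{Products and colimits}

The product $A\times B$ has object set $\Ob(A)\times\Ob(B)$ and values $A(x)\times B(y)$. The colimit $C$ of a diagram $\{A_\alpha\}$ has $\Ob(C)=\colim\Ob(A_\alpha)$ and
\begin{equation}\label{colim}
C(z)=\colim_{(\alpha,x)}A_\alpha(x),
\end{equation}
where $(\alpha,x)$ runs over the category of sequences $x$ in the $\Ob(A_\alpha)$ which map to $z$. Indeed this category is connected when $z$ is a single object, so that $C(z_0)=\ast$, and the universal property is immediate. We read off the following facts.
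\begin{itemize}
\item Products preserve colimits in each variable, by (DCL).
\item Connected colimits along maps bijective on objects are computed levelwise.
\item For a $\kappa$-filtered diagram, the index categories in \eqref{colim} are $\kappa$-filtered. For a chain and a sequence $x$ in $A_\alpha$, the value at the image of $x$ is $\colim_{\beta\geq\alpha}A_\beta(x)$.
\item Write $\disc(Z)=\coprod_Z\ast$. Then $A\sqcup\disc(Z)$ has value $A(x)$ on sequences in $A$, value $\ast$ on constant sequences in $Z$, and value $\emptyset$ on the others.
\end{itemize}

\subsection{Some natural precategories}

Let $S$ be a simplicial set and $U\in\mM$. Call a simplex $\sigma$ \emph{constant} if it is a vertex or a degeneracy of a vertex. Put $U_\sigma=\ast$ if $\sigma$ is constant, and $U_\sigma=U$ otherwise. Define a precategory $h(S;U)$ with object set $S_0$ by
\[
h(S;U)(s_0,\ldots,s_n)=\coprod_{\sigma}U_\sigma ,
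\]
where $\sigma$ runs over the $n$-simplices with vertices $s_0,\ldots,s_n$. The transition map $U_\sigma\to U_{\sigma\theta}$ is the identity of $U$ or the map to $\ast$. For $S=\Delta^n$ this is the object $h([n];U)$ of \cite{Simpson}. Note that $h(S;\emptyset)=\disc(S_0)$ and $h(\Delta^0;U)=\ast$.

For a precategory $A$ and a function $x:S_0\to\Ob(A)$, let
\[
A(S,x)=\lim_\sigma A(x\sigma),
\]
the limit over the category of simplices of $S$. Thus $A(\Delta^n,x)=A(x)$, and $A(\partial\Delta^n,x)$ is the Reedy matching object. If $\Sp^n\subset\Delta^n$ is the union of the edges $\{m-1,m\}$, then $A(\Sp^n,x)$ is the target of the Segal map. Let $N_U(A)$ be the simplicial set whose $n$-simplices are the pairs consisting of a sequence $x=(x_0,\ldots,x_n)$ and a map $U\to A(x)$.

In any compatible family of maps $U\to A(x\sigma)$, those indexed by constant simplices factor through $\ast$. Therefore
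\begin{equation}\label{adj}
\Hom(h(S;U),A)\;=\;\coprod_{x}\Hom_\mM(U,A(S,x))\;=\;\Hom(S,N_U(A)).
\end{equation}
In particular $h$ preserves colimits in $S$. By its definition it also preserves pushouts in $U$.

\begin{lemma}\label{locpres}
The category $\PC(\mM)$ is locally presentable.
\end{lemma}
\begin{proof}
Let $\mM$ be locally $\kappa$-presentable, and consider the objects $h(\Delta^n;U)$ with $n\geq0$ and $U$ $\kappa$-presentable. They corepresent the functors $A\mapsto\coprod_x\Hom(U,A(x))$, which preserve $\kappa$-filtered colimits by \eqref{colim}. These functors are jointly faithful and jointly reflect isomorphisms: the case $n=0$ detects the objects, and the others detect the $A(x)$. So the cocomplete category $\PC(\mM)$ has a strong generator of $\kappa$-presentable objects, and \cite[Theorem 1.20]{AR} applies.
\end{proof}

Call an inclusion $i:S'\subset S$ \emph{wide} if $S'$ contains every vertex of $S$. The wide inclusions are the cell complexes built from the $\partial_n$ with $n\geq1$. For such an $i$ and a map $u:U\to V$ in $\mM$, define
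\[
h(i;u):\ h(S';V)\cup^{h(S';U)}h(S;U)\longrightarrow h(S;V).
\]
By \eqref{adj}, for a map $p:A\to B$ the following conditions are equivalent:
\begin{itemize}
\item[] (L1) $p$ has the right lifting property against $h(i;u)$;
\item[] (L2) $N_V(A)\to N_U(A)\times_{N_U(B)}N_V(B)$ has the right lifting property against $i$;
\item[] (L3) for each $x:S_0\to\Ob(A)$, the map
\[
\langle i,p\rangle_x:\ A(S,x)\longrightarrow A(S',x)\times_{B(S',px)}B(S,px)
\]
has the right lifting property against $u$.
\end{itemize}

\section{Cofibrations}\label{sec-cof}

In this section we introduce two sets of cells. The first generates the cofibrations, and the second will enforce the Segal condition.

Each $\Delta^o_X$ is a Reedy category, so diagrams $\Delta_X^o\to\mM$ carry the Reedy model structure \cite[Chapter 15]{Hirschhorn}. Its weak equivalences are defined levelwise, and its cofibrations and fibrations are in particular levelwise cofibrations and fibrations. Its factorizations are constructed by induction on the degree. For a map of precategories with object set $X$ we start that induction with $\ast\to\ast\to\ast$, so the middle term is again a precategory.

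\begin{definition}
A map $f:A\to B$ is a \emph{Reedy cofibration}, or just a \emph{cofibration}, if it is injective on objects and
\[
A\sqcup\disc(\Ob(B)-\Ob(A))\longrightarrow B
\]
is a Reedy cofibration of diagrams. A map $p:A\to B$ is a \emph{local fibration} (resp.\ a \emph{local trivial fibration}) if $A\to p^*B$ is a Reedy fibration (resp.\ a Reedy trivial fibration) of diagrams.
\end{definition}

The first definition is the one in \cite[Theorem 15.6.2(d)]{Simpson}. The second says that the relative matching maps $\langle\partial_n,p\rangle_x$, $n\geq1$, are fibrations (resp.\ trivial fibrations). Put
\begin{align*}
I&=\{\emptyset\to\ast\}\ \cup\ \{h(\partial_n;u): n\geq1,\ u\in I_\mM\},\\
K&=\{h(\partial_n;t): n\geq1,\ t\in J_\mM\}\ \cup\ \{h(\lambda^n_k;u): 0<k<n,\ u\in I_\mM\}.
\end{align*}
Call the elements of $\cof(K)$ \emph{anodyne}. They are bijective on objects.

Let $\EE=h(E;\ast)$. It has two objects $0,1$ and all its values are $\ast$. Hence a map $A\to\EE$ is the same thing as a function $\Ob(A)\to\{0,1\}$.

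\begin{lemma}\label{generators}
\leavevmode
\begin{enumerate}
\item[(a)] $\inj(I)$ consists of the local trivial fibrations which are surjective on objects. Every element of $\inj(K)$ is a local fibration.
\item[(b)] $\cof(I)$ is the class of cofibrations.
\item[(c)] A cofibration which is a levelwise equivalence is anodyne.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is (L3).

For (b), consider a square from a cofibration $A\to B$ to a map $p:P\to Q$ in $\inj(I)$. First choose a lifting $g:\Ob(B)\to\Ob(P)$ on objects. It remains to lift $A\sqcup\disc(\Ob(B)-\Ob(A))\to B$ against $g^*P\to g^*p^*Q$. The relative matching maps of the latter are among those of $p$, so it is a Reedy trivial fibration and the lifting exists. The same argument, with $p$ a local fibration, proves (c).

Conversely let $A\to B$ be in $\cof(I)$. It lifts against $\EE\to\ast$, so it is injective on objects. Factor $A\sqcup\disc(\Ob(B)-\Ob(A))\to B$ as a Reedy cofibration followed by a Reedy trivial fibration $C\to B$. The second map is in $\inj(I)$, so it has a section under $A$, which is necessarily the identity on objects. Our map of diagrams is therefore a retract of a Reedy cofibration.
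\end{proof}

\begin{lemma}\label{cells}
Let $i$ be a wide inclusion and $u$ a cofibration of $\mM$. Then $h(i;u)$ is a cofibration. It is anodyne if $i$ is inner anodyne or if $u$ is trivial.
\end{lemma}
\begin{proof}
Test against a map in $\inj(I)$, respectively in $\inj(K)$. Condition (L3) passes from the generating maps $u$ to the saturated class they generate. Condition (L2) then does the same for $i$.
\end{proof}

In particular anodyne maps are cofibrations. Taking for $i$ the inclusion of the vertices of $S$ shows that $h(S;U)\to h(S;V)$ is a cofibration for each cofibration $U\to V$. With $U=\emptyset$ we find that $h(S;V)$ is cofibrant for cofibrant $V$, and that $\ast\sqcup\ast\to\EE$ is a cofibration. For $u:U\to V$ in $I_\mM$, the domain of $h(\partial_n;u)$ receives a cofibration from $h(\Delta^n;U)$. Thus \emph{the domains of the maps in $I$ are cofibrant}.

\begin{lemma}\label{levelproper}
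The pushout of a levelwise equivalence $A\to B$ along a cofibration $A\to C$ is a levelwise equivalence.
\end{lemma}
\begin{proof}
Adjoining $\disc(\Ob(C)-\Ob(A))$ to $A$ and $B$ does not change the pushout, and reduces us to a single set of objects. The pushout is then computed levelwise, along cofibrations of the left proper category $\mM$.
\end{proof}

\section{Enforcing the Segal condition}\label{sec-segal}

A precategory $A$ is \emph{$K$-injective} if $A\to\ast$ is in $\inj(K)$. To identify these objects we use a well-known property of spines.

\begin{lemma}\label{spine}
For $0<k<n$, the horn $\Lambda^n_k$ is obtained from $\Sp^n$ by finitely many pushouts along inner horn inclusions of dimension less than $n$.
\end{lemma}
\begin{proof}
Identify the faces of $\Delta^n$ with subsets $\sigma\subset[n]$. The faces outside $\Sp^n$ are those whose \emph{span} $\max\sigma-\min\sigma$ is at least $2$. Whenever $b-a\geq2$ choose $m(a,b)$ strictly between $a$ and $b$, taking $m(0,n)=k$. Call a face $\sigma$ of span at least $2$ \emph{marked} if it contains $m=m(\min\sigma,\max\sigma)$. Every face outside $\Sp^n$ is either marked or of the form $\sigma-\{m\}$ with $\sigma$ marked.

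Attach the marked faces in order of increasing span, and for equal span in order of increasing dimension. At the turn of $\sigma$, each face $\sigma-\{s\}$ with $s\neq m$ is present, since it has smaller span or is marked of the same span. The face $\sigma-\{m\}$ is absent, since a marked face containing it has larger span or contains $\sigma$. So $\sigma$ is attached along an inner horn. The last face attached is $[n]$, and the stage just before it is $\Lambda^n_k$.
\end{proof}

\begin{proposition}\label{Kinj}
A precategory is $K$-injective if and only if it is Reedy fibrant and Segal. A map between two such precategories is in $\inj(K)$ if and only if it is a local fibration.
\end{proposition}
\begin{proof}
We may assume that $A$ is Reedy fibrant. The maps $A(x)\to A(\Lambda^n_k,x)$, $0<k<n$, are then fibrations, and by (L3) $A$ is $K$-injective exactly when they are all trivial. Suppose they are trivial in dimensions less than $n$. By Lemma \ref{spine}, $A(\Lambda^n_k,x)\to A(\Sp^n,x)$ is a composite of pullbacks of trivial fibrations. So $A(x)\to A(\Lambda^n_k,x)$ is a weak equivalence if and only if the Segal map at $x$ is one. Induction on $n$ gives both directions of the first statement.

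Now let $p:A\to B$ be a local fibration between $K$-injective objects. Then $\langle\lambda^n_k,p\rangle_x$ is a fibration. Its source and its target both map to $A(\Lambda^n_k,x)$ by trivial fibrations, so it is trivial. Hence $p\in\inj(K)$. The converse is Lemma \ref{generators}(a).
\end{proof}

Let $\eta_A:A\to\Seg(A)$ be the functorial anodyne map to a $K$-injective object given by the small object argument.

\section{Products}\label{sec-products}

The following computation replaces the study of products in \cite[Chapters 18, 19]{Simpson}. The product $h(S;U)\times h(T;V)$ is in general different from $h(S\times T;U\times V)$. However, the two differ only on simplices with a constant component, and a wide inclusion never adds a constant simplex.

\begin{proposition}\label{formula}
Let $i:S'\subset S$ and $j:T'\subset T$ be wide inclusions, and let $u:U'\to U$ and $v:V'\to V$ be maps in $\mM$. Then $h(i;u)\pp h(j;v)$ is a pushout of $h(i\pp j;u\pp v)$.
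\end{proposition}
\begin{proof}
The projections define a map
\[
\varphi:h(S\times T;U\times V)\longrightarrow h(S;U)\times h(T;V),
\]
natural in all four variables. Since $h$ and $\times$ preserve pushouts in each variable, $\varphi$ induces a commutative square from $h(i\pp j;u\pp v)$ to $h(i;u)\pp h(j;v)$. We show that this square is a pushout.

All the precategories involved have object set $S_0\times T_0$, so we may work levelwise. By (DCL), at each level the square is a coproduct of squares indexed by simplices $(\sigma,\tau)$ of $S\times T$. On the summand indexed by $\sigma$, the map $h(i;u)$ is an isomorphism if $\sigma\in S'$. Otherwise $\sigma$ is not constant, and the map is $u$. The same description applies to $h(j;v)$ and to $h(i\pp j;u\pp v)$. There are therefore two cases.
\begin{itemize}
\item If $\sigma\in S'$ or $\tau\in T'$, both $h(i\pp j;u\pp v)$ and $h(i;u)\pp h(j;v)$ are isomorphisms on the summand $(\sigma,\tau)$.
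\item If $\sigma\notin S'$ and $\tau\notin T'$, both are equal to $u\pp v$ on that summand, and $\varphi$ induces the identity on source and target.
\end{itemize}
In each case the summand is a pushout square.
\end{proof}

\begin{theorem}\label{products}
The pushout-product of two cofibrations of $\PC(\mM)$ is a cofibration. It is anodyne if one of the two is anodyne.
\end{theorem}
\begin{proof}
By saturation it suffices to treat an element of $I\cup K$ and an element of $I$. The map $\emptyset\to\ast$ is a unit for $\pp$. In the other cases Proposition \ref{formula} reduces us to $h(i\pp j;u\pp v)$, where $i\pp j$ is a wide inclusion and $u\pp v$ is a cofibration by (PROD). If the first factor is in $K$, then either $u$ is trivial, and so is $u\pp v$; or $i$ is an inner horn, and $i\pp j$ is inner anodyne by Theorem \ref{joyal}(a). Apply Lemma \ref{cells}.
\end{proof}

In particular, if $D$ is cofibrant then $-\times D$ preserves cofibrations and anodyne maps.

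\section{Intervals}\label{sec-intervals}

We now show that $\EE$ represents equivalences between objects, and use it to define homotopies.

Let $A$ be Segal. By Lemma \ref{prodwe} its image in $\Ho(\mM)$ has invertible Segal maps, so it is the nerve of a category $\eh(A)$ enriched over $\Ho(\mM)$. Let $\tau_{\leq1}(A)$ be the underlying category, whose arrows from $x$ to $y$ are the maps $\ast\to A(x,y)$ in $\Ho(\mM)$.

A map $f:A\to B$ of Segal precategories is a \emph{Dwyer--Kan equivalence} if each $A(x,y)\to B(fx,fy)$ is a weak equivalence and $\tau_{\leq1}(f)$ is essentially surjective. By Lemma \ref{prodwe}, all the maps $A(x_0,\ldots,x_n)\to B(fx_0,\ldots,fx_n)$ are then weak equivalences. The condition says that $\eh(f)$ is an equivalence of enriched categories \cite[\S1.11]{Kelly}, that is, it becomes invertible when isomorphic enriched functors are identified. So Dwyer--Kan equivalences satisfy 2 out of 3 and 2 out of 6, and are closed under retracts.

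\begin{proposition}\label{interval}
Let $A$ be $K$-injective. If $x$ and $y$ are isomorphic in $\tau_{\leq1}(A)$, there is a map $\EE\to A$ sending $0$ to $x$ and $1$ to $y$.
\end{proposition}
\begin{proof}
The maps $h(\lambda^n_k;\emptyset\to\ast)$, $0<k<n$, are anodyne by (AST) and Lemma \ref{cells}. Hence $N_\ast(A)$ is a quasicategory. Since $\ast$ is cofibrant and the values of $A$ are fibrant, a pair of inverse isomorphisms is represented by maps $a:\ast\to A(x,y)$ and $b:\ast\to A(y,x)$. The matching map
\[
m:A(x,y,x)\longrightarrow A(x,y)\times A(y,x)\times A(x,x)
\]
is a fibration between fibrant objects. The relation $ba=1_x$ in $\tau_{\leq1}(A)$ says that the point $(a,b,1_x)$ lifts through $m$ in $\Ho(\mM)$. So there are a map $c:\ast\to A(x,y,x)$ and a left homotopy from $mc$ to $(a,b,1_x)$. Lift this homotopy through $m$, starting at $c$. Its other end is a $2$-simplex of $N_\ast(A)$ with edges $a$, $b$ and $1_x$.

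By symmetry there is also a $2$-simplex with edges $b$, $a$ and $1_y$. Thus $a$ is invertible in the homotopy category of $N_\ast(A)$. Theorem \ref{joyal}(b) gives a map $E\to N_\ast(A)$, which by \eqref{adj} is the required map $\EE\to A$.
\end{proof}

Two maps $A\to B$ are \emph{homotopic} if they are the restrictions to $0$ and $1$ of a map $A\times\EE\to B$. A map $f$ is a \emph{homotopy equivalence} if for some $g$, both $gf$ and $fg$ are homotopic to identities. Homotopy equivalences are preserved by product with any object.

\begin{lemma}\label{htpyDK}
A homotopy equivalence between Segal precategories is a Dwyer--Kan equivalence.
\end{lemma}
\begin{proof}
If $A$ is Segal then so is $A\times\EE$, and the projection $A\times\EE\to A$ is a Dwyer--Kan equivalence. By 2 out of 3, so are its two sections at $0$ and $1$, and hence so is any map homotopic to an identity. Apply 2 out of 6 to $f,g,f$.
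\end{proof}

\begin{lemma}\label{examples}
The following maps are homotopy equivalences:
\begin{enumerate}
\item[(a)] the map $A\to A_1$ obtained by attaching any family of copies of $\EE$ to $A$ along their objects $0$;
\item[(b)] the map $q:p^*B\to B$, for a surjection $p:X\to\Ob(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), collapsing each copy of $\EE$ gives a retraction $A_1\to A$. Define $A_1\times\EE\to A_1$ to be the projection on $A\times\EE$, and to be $(\varepsilon,\varepsilon')\mapsto\varepsilon\varepsilon'$ on each copy of $\EE\times\EE$. This is a homotopy from the retraction to the identity.

In (b), a map to $p^*B$ is a map to $B$ together with a lifting to $X$ of its function on objects. So a section $s$ of $p$ defines a section $s$ of $q$. The composite $p^*B\times\EE\to p^*B\to B$, with the lifting $(x,0)\mapsto x$, $(x,1)\mapsto spx$, defines a homotopy from the identity to $sq$.
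\end{proof}

\section{Weak equivalences}\label{sec-we}

\begin{definition}\label{globalwe}
A map $f$ in $\PC(\mM)$ is a \emph{global weak equivalence} if $\Seg(f)$ is a Dwyer--Kan equivalence. Let $\mW$ be the class of these maps.
\end{definition}

The class $\mW$ satisfies 2 out of 3 and 2 out of 6, and is closed under retracts. Its other properties come from the following uniqueness statement for $\Seg$.

\begin{lemma}\label{unique}
Let $a:A\to P$ and $a':A\to P'$ be anodyne maps to $K$-injective objects. Then there is a map $g:P\to P'$ with $ga=a'$, and every such map is a Dwyer--Kan equivalence.
\end{lemma}
\begin{proof}
The lifting property gives $g$, and also a map $g':P'\to P$ with $g'a'=a$. The maps $1_P$ and $g'g$, together with the constant homotopy on $A$, define a map
\[
(P\times\{0,1\})\cup^{A\times\{0,1\}}(A\times\EE)\longrightarrow P .
\]
It extends to $P\times\EE$, because $a\pp(\ast\sqcup\ast\to\EE)$ is anodyne by Theorem \ref{products}. Thus $g'g$ is homotopic to the identity, and likewise so is $gg'$. Apply Lemma \ref{htpyDK}.
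\end{proof}

\begin{proposition}\label{W}
\leavevmode
\begin{enumerate}
\item[(a)] Anodyne maps are in $\mW$.
\item[(b)] A map of Segal precategories is in $\mW$ if and only if it is a Dwyer--Kan equivalence.
\item[(c)] Levelwise equivalences are in $\mW$.
\item[(d)] Homotopy equivalences are in $\mW$.
\item[(e)] If $p:A\to B$ is surjective on objects and each $A(x)\to B(px)$ is a weak equivalence, then $p\in\mW$. In particular $\inj(I)\subset\mW$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $f:A\to B$ is anodyne, apply Lemma \ref{unique} to $\eta_A$, $\eta_Bf$ and $g=\Seg(f)$.

(b) It suffices to show that $\eta_A$ is a Dwyer--Kan equivalence when $A$ is Segal. Let $A\to A'$ be a Reedy trivial cofibration to a Reedy fibrant precategory with the same objects. This map is anodyne by Lemma \ref{generators}(c). The object $A'$ is Segal, so it is $K$-injective by Proposition \ref{Kinj}. By Lemma \ref{unique}, $\eta_A$ is the composite of the levelwise equivalence $A\to A'$ with a Dwyer--Kan equivalence $A'\to\Seg(A)$.

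(c) Let $A\to B$ be a levelwise equivalence, and put $B'=\Seg(A)\cup^AB$. By Lemma \ref{levelproper}, $\Seg(A)\to B'$ is a levelwise equivalence. Hence $B'$ is Segal, and this map is in $\mW$ by (b). The maps $A\to\Seg(A)$ and $B\to B'$ are anodyne, so (a) and 2 out of 3 finish the argument.

(d) For any $A$, the map $A\times\EE\to\Seg(A)\times\EE$ is anodyne, and $\Seg(A)\times\EE\to\Seg(A)$ is a Dwyer--Kan equivalence. So $A\times\EE\to A$ is in $\mW$ by (a) and (b). Now repeat the proof of Lemma \ref{htpyDK} with the class $\mW$.

(e) The map $p$ factors as the levelwise equivalence $A\to p^*B$ followed by the homotopy equivalence $p^*B\to B$ of Lemma \ref{examples}(b).
\end{proof}

\begin{remark}
The class $\mW$ is the one considered in \cite[\S14.5]{Simpson}. There $\Seg(A)$ is a fibrant replacement of $A$ in a model structure on precategories with the fixed object set $\Ob(A)$. The Reedy form of that structure is a left Bousfield localization of the levelwise Reedy structure, and its fibrant objects are the Reedy fibrant Segal precategories. By Proposition \ref{Kinj}, our $\eta_A$ is a cofibration to such an object, and it lifts against all fibrations between such objects. It is therefore a trivial cofibration of that structure \cite[Lemma 7.14]{JT}, and so is one of the permitted choices. This comparison is not used below.
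\end{remark}

\section{Pushout of trivial cofibrations}\label{sec-pushout}

A \emph{trivial cofibration} of $\PC(\mM)$ is a cofibration lying in $\mW$. In this section we verify conditions (iii) and (iv) of Smith's theorem.

\subsection{A standard factorization}

Let $f:A\to B$ be any map. Consider all pairs $(x,e)$ with $x\in\Ob(A)$ and $e:\EE\to\Seg(B)$ such that $e(0)=f(x)$. For each pair attach a copy of $\EE$ to $A$ by identifying $0$ with $x$, and call the result $A_1$. The maps $\eta_Bf$ and $e$ define a map $A_1\to\Seg(B)$. Applying the small object argument for $K$ to this map, we obtain a factorization of $\eta_Bf$ as
\[
A\longrightarrow A_1\longrightarrow A_2\xrightarrow{\ p_f\ }\Seg(B),
\]
with $A_1\to A_2$ in $\cell(K)$ and $p_f\in\inj(K)$. Write $r_f:A\to A_2$ for the composite of the first two maps.

\begin{proposition}\label{standard}
The map $r_f$ is in $\mW$. We have $f\in\mW$ if and only if $p_f\in\inj(I)$. The functor $f\mapsto p_f$ is accessible.
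\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{examples}(a) and Proposition \ref{W}(a),(d). Consequently $f\in\mW$ if and only if $p_f\in\mW$. In particular $p_f\in\inj(I)$ implies $f\in\mW$.

Suppose conversely that $f\in\mW$. Every object of $\Seg(B)$ is isomorphic in $\tau_{\leq1}(\Seg(B))$ to some $f(x)$. By Proposition \ref{interval} it has the form $e(1)$ for one of our pairs $(x,e)$, so $p_f$ is surjective on objects. Also $A_2$ is $K$-injective, so $p_f$ is a Dwyer--Kan equivalence by Proposition \ref{W}(b). Hence $A_2\to p_f^*\Seg(B)$ is both a Reedy fibration and a levelwise equivalence. Thus $p_f\in\inj(I)$ by Lemma \ref{generators}(a).

Finally, $f\mapsto p_f$ is the composite of three accessible operations: the small object argument which constructs $\Seg(B)$, one step of the small object argument for the map $0:\ast\to\EE$, and the small object argument for $K$.
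\end{proof}

If $f$ is a trivial cofibration, it lifts against $p_f$. We obtain a sequence
\begin{equation}\label{six}
A\xrightarrow{\ f\ }B\xrightarrow{\ \ell\ }A_2\xrightarrow{\ p_f\ }\Seg(B),
\qquad \ell f=r_f,\qquad p_f\ell=\eta_B .
\end{equation}

\begin{theorem}\label{pushout}
Let $f:A\to B$ be a trivial cofibration. Then every pushout of $f$ is a trivial cofibration, and so is $f\times D$ for every cofibrant $D$.
\end{theorem}
\begin{proof}
These maps are cofibrations, by Lemma \ref{generators}(b) and Theorem \ref{products}. Let $F$ be either the functor $C\cup^A-$ on objects under $A$, for a given map $A\to C$, or the functor $-\times D$. In both cases $F$ preserves anodyne maps. In both cases $F(A)\to F(A_1)$ is a homotopy equivalence: in the first it is again an attachment of copies of $\EE$, and in the second it is the product of a homotopy equivalence with $D$. So $F(r_f)$ and $F(\eta_B)$ are in $\mW$. Apply $F$ to \eqref{six} and use 2 out of 6.
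\end{proof}

\subsection{Transfinite composition}

\begin{proposition}\label{transfinite}
Trivial cofibrations are closed under transfinite composition.
\end{proposition}
\begin{proof}
Let $\{A_\alpha\}_{\alpha\leq\gamma}$ be a continuous chain in which each $A_\alpha\to A_{\alpha+1}$ is a trivial cofibration. Define a continuous chain $\{B_\alpha\}$ under it by
\[
B_0=\Seg(A_0),\qquad B_{\alpha+1}=\Seg(B_\alpha\cup^{A_\alpha}A_{\alpha+1}).
\]
Each $A_\alpha\to B_\alpha$ is anodyne. Indeed it is the composite of $A_\alpha\to A_\alpha\cup^{A_0}B_0$ with the chain $\{A_\alpha\cup^{A_\beta}B_\beta\}_{\beta\leq\alpha}$, and every step is a pushout of a map $\eta$. It follows by 2 out of 3 that the cofibrations $B_\alpha\to B_{\alpha+1}$ are in $\mW$.

We claim, by induction on $\beta$, that $B_\beta$ is Segal and that $B_\alpha\to B_\beta$ is a Dwyer--Kan equivalence for all $\alpha\leq\beta$. The successor step is Proposition \ref{W}(b). Let $\beta$ be a limit ordinal, and let $x$ be a sequence of objects of $B_\alpha$ with $\alpha<\beta$. The map $B_\alpha(x)\to B_\beta(x)$ is a transfinite composite of trivial cofibrations of $\mM$, so it is a weak equivalence. Every finite sequence of objects of $B_\beta$ comes from an earlier stage, so $B_\beta$ is Segal. Each object of $B_\beta$ comes from some stage after $\alpha$, where it is isomorphic to an object of $B_\alpha$. This proves the claim.

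Thus $B_0\to B_\gamma$ is in $\mW$, and hence so is $A_0\to A_\gamma$.
\end{proof}

\section{The model category of $\mM$-enriched precategories}\label{sec-model}

It remains to put the pieces together.

\subsection{The model structure}

\begin{theorem}\label{model}
The Reedy cofibrations and the global weak equivalences define a tractable left proper model structure on $\PC(\mM)$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{smith}, using Lemmas \ref{locpres} and \ref{generators}(b). Condition (i) was noted after Definition \ref{globalwe}, and (ii) is Proposition \ref{W}(e). Condition (iii) is Theorem \ref{pushout} together with Proposition \ref{transfinite}, and (iv) is Proposition \ref{standard}. The domains of $I$ are cofibrant, so the structure is tractable.

For left properness, let $w:A\to B$ be in $\mW$ and let $A\to C$ be a cofibration. Reedy factorization of $\disc(\Ob(A))\to A$ gives a cofibrant $A'$ with a levelwise equivalence $A'\to A$ in $\inj(I)$. Choose $B'\to B$ in the same way, and lift $w$ to a map $A'\to B'$, which is then in $\mW$. Factor $A'\to C$ as a cofibration $A'\to C'$ followed by a weak equivalence $C'\to C$. Consider
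\[
C'\longrightarrow C'\cup^{A'}B'\longrightarrow C'\cup^{A'}B\longrightarrow C\cup^AB .
\]
The first map is a pushout along a cofibration of a weak equivalence between cofibrant objects. Such a map is a weak equivalence in any model category \cite[Proposition 13.1.2]{Hirschhorn}. The second map is a levelwise equivalence by Lemma \ref{levelproper}.

The same lemma shows that $C'\to C'\cup^{A'}A$ is a levelwise equivalence. So $C'\cup^{A'}A\to C$ is a weak equivalence, and its source and target are cofibrant in the category of objects under $A$. The third map is its image under the left Quillen functor $-\cup^AB$, hence is a weak equivalence by Ken Brown's lemma.

The composite of the three maps equals $C'\to C\to C\cup^AB$. Therefore $C\to C\cup^AB$ is in $\mW$.
\end{proof}

\subsection{The cartesian property}

\begin{theorem}[Simpson]\label{main}
For any tractable left proper cartesian model category $\mM$, the Reedy cofibrations and the global weak equivalences make $\PC(\mM)$ into a tractable left proper cartesian model category.
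\end{theorem}
\begin{proof}
Condition (DCL) was noted after \eqref{colim}, and (AST) holds because $\emptyset\to\ast$ belongs to $I$. The part of (PROD) about cofibrations is Theorem \ref{products}.

Let $f:A\to B$ be a trivial cofibration and $g:C\to D$ a cofibration. To show that the cofibration $f\pp g$ is trivial, we may assume by saturation that $g\in I$, so that $C$ and $D$ are cofibrant. By Theorem \ref{pushout}, $f\times C$ and $f\times D$ are trivial cofibrations. So is the pushout
\[
A\times D\longrightarrow(A\times D)\cup^{A\times C}(B\times C)
\]
of $f\times C$. Its composite with $f\pp g$ is $f\times D$, so $f\pp g\in\mW$.
\end{proof}

By induction each $\PC^n(\mM)$ is a tractable left proper cartesian model category. Starting from sets or from simplicial sets gives the model categories for Tamsamani's $n$-categories and for Segal $n$-categories.

\subsection{Fibrant objects and the projective structure}

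Two further statements of \cite[Chapter 21]{Simpson} follow with little extra work.

\begin{proposition}
The fibrant objects of $\PC(\mM)$ are the Reedy fibrant Segal precategories. The fibrations between them are the local fibrations with the right lifting property against $0:\ast\to\EE$.
\end{proposition}
\begin{proof}
Put $K'=K\cup\{0:\ast\to\EE\}$. Its elements are trivial cofibrations, so every fibration is in $\inj(K')$.

Conversely, suppose that $q:P\to Q$ is in $\inj(K')$ and $Q$ is $K$-injective. Consider a square from a trivial cofibration $f:A\to B$ to $q$, and use the notation of \eqref{six}. Extend $B\to Q$ along $\eta_B$, and compose with $p_f$ to get a map $A_2\to Q$. Since $r_f\in\cof(K')$, this lifts to a map $A_2\to P$ under $A$. Composing with $\ell$ solves the original lifting problem. So $q$ is a fibration.

For $Q=\ast$, lifting against $\ast\to\EE$ is automatic because that map has a retraction. Both statements now follow from Proposition \ref{Kinj}.
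\end{proof}

\begin{corollary}
Let $I_{\rm proj}$ consist of $\emptyset\to\ast$ and the maps $h(\Delta^n;U)\to h(\Delta^n;V)$, for $n\geq1$ and $U\to V$ in $I_\mM$. Then the projective cofibrations $\cof(I_{\rm proj})$ and the global weak equivalences also define a tractable left proper model structure on $\PC(\mM)$.
\end{corollary}
\begin{proof}
By \eqref{adj}, the elements of $\inj(I_{\rm proj})$ are the maps $p$ which are surjective on objects and for which each $A(x)\to B(px)$ is a trivial fibration. They lie in $\mW$ by Proposition \ref{W}(e). This description also shows that $h(\Delta^n;U)$ is projectively cofibrant when $U$ is cofibrant. Since $\cof(I_{\rm proj})\subset\cof(I)$, the remaining hypotheses of Theorem \ref{smith}, as well as left properness, are inherited from Theorem \ref{model}.
\end{proof}

\end{document}
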